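# Short proofs of the Chen–Gao–Başar theorems on conjunctive Boolean networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Gao and Başar proved that a conjunctive Boolean network eventually agrees with a reduced network whose nontrivial strong components are cycles. They also gave a recursion that computes the periodic orbit which the reduced network enters. We give short, self-contained proofs of both theorems. For the first, we multiply a trajectory by its own periodic tail and obtain a two-sided bound. For the second, we use coordinates that rotate with the cycles. The proofs also give the optimal starting time in the first theorem, and a time linear rather than exponential in the depth in the second.

## 1. The theorems

Let $G$ be a finite digraph, with loops allowed. A *trajectory* of the conjunctive Boolean network on $G$ is a sequence of states $x(t)\in\{0,1\}^{V(G)}$ satisfying

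$$x_v(t+1)=\prod_{u\to v}x_u(t). \tag{1}$$

Empty products equal $1$. Two facts follow immediately from (1).

* **(W)** If there is a walk of length $k$ from $u$ to $v$, then $x_v(t+k)\le x_u(t)$.
* **(P)** The entrywise product of two trajectories is a trajectory.

### The reduced network

Let $K$ be a strong component of $G$ that contains a cycle. Let $p$ be the gcd of its cycle lengths, and fix a root $r\in K$. Closed walks in $K$ decompose into cycles, so their lengths are multiples of $p$. Hence all walks from $r$ to a given $v\in K$ have the same length modulo $p$, as one sees by appending a fixed walk from $v$ to $r$.

This residue partitions $K$ into *classes* $K_j$, $j\in\mathbb Z/p$, and every edge of $K$ goes from some $K_j$ to $K_{j+1}$. A vertex on no cycle forms a class by itself. We write $[v]$ for the class of $v$.

The *reduced digraph* $H$ has the classes as vertices, and has an edge $[u]\to[v]$ whenever $u\to v$ in $G$. Each component $K$ as above becomes a strong component of $H$ that is a cycle of length $p$.

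**Theorem A.** *Let $x$ be a trajectory of $G$, and let $y$ be the trajectory of $H$ with $y_C(0)=\prod_{v\in C}x_v(0)$ for each class $C$. Let $\tau$ be the first time at which $x$ lies on a periodic orbit. Then, for all $t\ge\tau$:*

1. *$x_v(t)=y_{[v]}(t)$ for every vertex $v$;*
2. *$y_{K_{j+1}}(t+1)=y_{K_j}(t)$ for every strong component $K$ containing a cycle and every $j$.*

*In particular, $y(\tau)$ lies on a periodic orbit of $H$.*

This is Theorem 1 of Chen, Gao and Başar [1], with their unspecified starting time replaced by $\tau$.

### The orbit entered by a reduced network

Let $H$ be a reduced digraph. The *depth* of a cycle, and of its vertices, is the largest number of other cycles met by a walk ending on it. Let $L$ be the largest depth and $P$ the lcm of the cycle lengths.

Assume, as [1] does for its second theorem, that every vertex of $H$ lies on a cycle. Section 5 removes this assumption.

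A *bridge* is an edge between two different cycles. Given a bridge, label its two cycles $(a_i)_{i\in\mathbb Z/q}$ and $(b_i)_{i\in\mathbb Z/p}$ in cyclic order, so that the bridge is $a_{-1}\to b_0$. For an initial state $x(0)$ of $H$, define $\Omega=\Omega(x(0))$ by induction on depth:

$$\Omega_b=x_b(0)\prod_{\substack{\text{bridges into}\\ \text{the cycle of }b}}\ \ \prod_{j=1}^{\operatorname{lcm}(p,q)/p}\Omega_{a_{i-jp}}. \tag{2}$$

Each bridge uses its own labelling, in which $b=b_i$ with $0\le i<p$. This is the map $\Omega$ of [1, Section IV-C], with the auxiliary map $\omega$ written out and the repeated factors $x_b(0)$ merged.

**Theorem B.** *Put $N=\max(L,1)\,P$. Every trajectory $x$ of $H$ satisfies $x(lN)=\Omega(x(0))$ for all integers $l\ge1$.*

This is Theorem 2 of [1], which asserts the conclusion for some common multiple $N$ of the cycle lengths.

## 2. Previous work and what is new

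For strongly connected $G$, the periodic states are known to be exactly those that are constant on classes. See Goles and Hernández [2], Jarrah, Laubenbacher and Veliz-Cuba [3], Gao, Chen and Başar [4], and Gadouleau's survey [5]. For general $G$, edges between strong components that contain cycles have no effect on a periodic orbit [3]. On such an orbit, values simply rotate around each cycle; see also [6, Proposition 6]. Fact (P) is standard [5, Theorem 1].

The only direct proofs of the two theorems that I know are those of [1].

* The first theorem is derived from the convergence theorem for strongly connected networks, imported from [4], through four further lemmas (Lemmas 4–7). These count zeros, transfer periodic orbits between $G$ and $H$ in both directions, and show that repeated projection onto class-constant states preserves the limit.
* The second is built up through elementary digraphs and their unions (Lemmas 8–10). An induction on $L$ then uses two auxiliary initial states and the first theorem. It gives $N=2^{L-1}P$ for $L\ge1$.

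One can also approach these questions through powers of reducible matrices, for example through the expansions of Sergeev and Schneider [7]. That theory cuts and pads walks. It relies on the theorem that, within a strong component, every sufficiently large walk length of the correct residue occurs.

**The contribution of this paper is a simpler proof of each theorem.** The two proofs are independent of each other and invoke no cited result. In particular, they need neither the strongly connected convergence theorem nor the theorem on large walk lengths.

* For Theorem A, the new observation is that the product of a trajectory and its periodic tail is constant on classes *from time zero*. One induction on time then finishes the proof. The conclusion of Step 1 below is known, and we reprove it.
* For Theorem B, we apply the familiar device of a rotating frame. It turns the update rule into the recursion (2), so no special digraphs have to be treated.

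There are three by-products. The time $\tau$ in Theorem A is the earliest possible. The factor $2^{L-1}$ becomes $L$. Finally, we give a complete proof for digraphs with vertices on no cycle, a case that [1] only sketches. Transient bounds quadratic in the number of vertices are already known [3, Section 2], and we do not claim to improve them in general.

## 3. Proof of Theorem A

Extend the periodic tail of $x$ backwards in time. This gives a periodic trajectory $z(t)$, $t\in\mathbb Z$, with $z(t)=x(t)$ for $t\ge\tau$. Let $T\ge1$ be a period of $z$.

**Step 1: the tail is constant on classes.** Let $K,p,r$ be as in Section 1, and take any walk of length $k$ from $r$ to a vertex $v\in K_j$. Continue it back to $r$, and traverse the resulting closed walk $T$ times. The total length $\ell$ is a multiple of $T$, so (W) gives

$$z_r(t)\ \ge\ z_v(t+k)\ \ge\ z_r(t+\ell)=z_r(t).$$

Thus $z_v(t+k)=z_r(t)$ for all $t$. If $v$ lies on a cycle of length $c$, the same holds with $k+c$ in place of $k$, so $c$ is a period of $z_r$. The periods of a function on $\mathbb Z$ form a group, so the gcd $p$ is also a period of $z_r$. Since $k\equiv j\pmod p$, we obtain

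$$z_v(t)=z_r(t-j)\qquad(v\in K_j,\ t\in\mathbb Z). \tag{3}$$

**Step 2: multiply by the tail.** For $t\ge0$, put $w_v(t)=x_v(t)z_v(t)$. By (P), $w$ is a trajectory of $G$. If $v$ lies on a cycle of length $c$, then (W) gives

$$z_v(t)=x_v(t+\tau Tc)\le x_v(t),$$

so $w_v(t)=z_v(t)$. Every other vertex is alone in its class. By (3), $w(t)$ is therefore constant on each class for every $t\ge0$.

**Step 3: squeeze.** We claim that

$$w_v(t)\ \le\ y_{[v]}(t)\ \le\ x_v(t)\qquad\text{for all }v\text{ and all }t\ge0. \tag{4}$$

Since $w(t)$ is constant on classes, (4) at time $t$ follows from

$$\prod_{v\in C}w_v(t)\ \le\ y_C(t)\ \le\ \prod_{v\in C}x_v(t)\qquad\text{for all classes }C. \tag{5}$$

At time $0$, (5) holds by the definition of $y(0)$ and because $w(0)\le x(0)$. By the definition of $H$,

$$y_C(t+1)=\prod_{v\in C}\ \prod_{u\to v}y_{[u]}(t).$$

Substituting (4) at time $t$ and applying (1) to $w$ and $x$ gives (5) at time $t+1$. This proves the claim by induction.

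For $t\ge\tau$ we have $w(t)=x(t)=z(t)$. So (4) gives assertion 1, and (3) then gives assertion 2. Assertion 1 also gives $y(\tau+T)=y(\tau)$. ∎

## 4. Proof of Theorem B

Let $\sigma$ be the permutation that moves each vertex one step forward on its cycle, so that $\sigma^P$ is the identity. Put

$$\xi_b(t)=x_{\sigma^t b}(t).$$

Write $a\rightsquigarrow_t b$ if $\sigma^t a\to\sigma^{t+1}b$ is a bridge, and $a\rightsquigarrow b$ if this holds for some $t\ge0$. The in-neighbours of $\sigma^{t+1}b$ are $\sigma^t b$ and the vertices $\sigma^t a$ with $a\rightsquigarrow_t b$. So (1) becomes

$$\xi_b(t+1)=\xi_b(t)\prod_{a\rightsquigarrow_t b}\xi_a(t).$$

Hence each $\xi_b$ is nonincreasing, and

$$\xi_b(t)=x_b(0)\prod_{0\le s<t}\ \prod_{a\rightsquigarrow_s b}\xi_a(s). \tag{6}$$

A bridge $a_{-1}\to b_0$ gives $a\rightsquigarrow_t b_i$ exactly when $t+1=jp-i$ for some $j\ge1$ and $a=\sigma^{-t}a_{-1}=a_{i-jp}$. This vertex is periodic in $j$ with period $\operatorname{lcm}(p,q)/p$. So the definition (2) says exactly that

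$$\Omega_b=x_b(0)\prod_{a\rightsquigarrow b}\Omega_a. \tag{7}$$

We show by induction on the depth $d$ of $b$ that $\xi_b(t)=\Omega_b$ for all $t\ge dP$. If $d=0$, the products in (6) and (7) are empty.

Let $d\ge1$ and $a\rightsquigarrow b$. Then $a$ has depth less than $d$, so $\xi_a(s)=\Omega_a$ for $s\ge(d-1)P$. By monotonicity, $\xi_a(s)\ge\Omega_a$ for all $s$. The relation $\rightsquigarrow_s$ depends only on $s$ modulo $P$, so $a\rightsquigarrow_s b$ for some $s$ with $(d-1)P\le s<dP$. For $t\ge dP$, the factors that $a$ contributes to (6) therefore multiply to $\Omega_a$. Thus (6) and (7) agree, which completes the induction.

Finally, $lN$ is a multiple of $P$ and is at least $LP$. Hence $x(lN)=\xi(lN)=\Omega$. ∎

The factor $L$ cannot be lowered in general. Take a directed path on $L+1$ vertices with a loop at each vertex, and start with a single zero at the first vertex. Here $P=1$, and the limit is first reached at time $L$.

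## 5. Vertices on no cycle

Theorem A already allows vertices on no cycle, which we call *free*. We now extend Theorem B to them by the same argument. Let $H$ be any reduced digraph in which every vertex has an in-neighbour, as is assumed throughout [1]. Let $M$ be the largest number of vertices on a path of free vertices, with $M=0$ if there are none. Define $\sigma$ and $\xi$ on the cycles as before.

A *bridge* is now a path

$$\beta:\quad a_{-1}\to c_0\to\dots\to c_{m-1}\to b_0\qquad(0\le m\le M)$$

between different cycles, with all interior vertices free. For $k\ge1$, let $\beta(k)$ be the vertex reached by going back $k$ steps from $b_0$, first along $\beta$ and then around its initial cycle:

$$\beta(k)=c_{m-k}\quad(k\le m),\qquad\qquad \beta(k)=a_{m-k}\quad(k>m).$$

For $b$ on a cycle, define by induction on depth

$$\Omega_b=x_b(0)\prod_{k\ge1}\ \prod_{\beta\text{ ending at }\sigma^k b}\begin{cases}x_{\beta(k)}(0),&k\le m,\\ \Omega_{\beta(k)},&k>m.\end{cases} \tag{8}$$

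Here $m$ depends on $\beta$, and only finitely many distinct factors occur. For $b=b_i$ the relevant values are $k=jp-i$ with $j\ge1$, so (8) reduces to (2) when there are no free vertices.

For a free vertex $c$, put $\Omega_c=\prod\Omega_{\sigma^k a}$. The product is over all paths $a\to\dots\to c$ in which $a$ is the only vertex on a cycle, and $k$ is the length of the path.

**Theorem B′.** *Every trajectory of $H$ satisfies $x(t)=\Omega(x(0))$ for every multiple $t$ of $P$ with $t\ge L(P+M)+M$.*

*Proof.* Let $b$ lie on a cycle and let $k\ge1$. Expand $\xi_b(k)=x_{\sigma^k b}(k)$ by (1), and keep expanding every factor at a free vertex and a positive time. One resulting factor is $\xi_b(k-1)$. The others arise by going backwards from $\sigma^k b$ through free vertices until a cycle or time $0$ is reached.

Each of these paths is a final segment of a bridge. Indeed, it can be prolonged backwards until it meets a cycle, because in-neighbours exist and free vertices cannot repeat. That cycle differs from the cycle of $b$, which is a whole strong component.

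Conversely, each bridge $\beta$ ending at $\sigma^k b$ supplies a factor. This factor is $x_{\beta(k)}(0)$ if $k\le m$, and $x_{a_{-1}}(k-m-1)=\xi_{\beta(k)}(k-m-1)$ if $k>m$. So $\xi_b$ is nonincreasing, and

$$\xi_b(t)=x_b(0)\prod_{k=1}^{t}\ \prod_{\beta\text{ ending at }\sigma^k b}\begin{cases}x_{\beta(k)}(0),&k\le m,\\ \xi_{\beta(k)}(k-m-1),&k>m.\end{cases} \tag{9}$$

We show by induction on the depth $d$ of $b$ that $\xi_b(t)=\Omega_b$ for $t\ge d(P+M)$. If $d=0$, no bridge ends on the cycle of $b$, and both sides equal $x_b(0)$.

Let $d\ge1$. All factors of (8) with $k\le m$ occur in (9), because $t\ge M$. By induction and monotonicity, a factor of (9) with $k>m$ is at least $\Omega_{\beta(k)}$, with equality when

$$(d-1)(P+M)+m\ <\ k\ \le\ (d-1)(P+M)+m+P.$$

These $P$ consecutive values of $k$ are all at most $t$. For $k>m$, both $\sigma^k b$ and $\beta(k)$ depend only on $k$ modulo $P$. Hence (9) equals (8), which completes the induction.

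Now let $t$ be as in the theorem. On the cycles, $x_b(t)=\xi_b(t)=\Omega_b$. At a free vertex $c$, expanding (1) along the paths that define $\Omega_c$, each of length $k\le M$, gives

$$x_c(t)=\prod x_a(t-k)=\prod\xi_{\sigma^k a}(t-k)=\prod\Omega_{\sigma^k a}=\Omega_c.\qquad ∎$$

**Remark.** Formula (8) is the one sketched at the end of Section IV of [1], with one index corrected. The arXiv version has $a_{i-jp}$ where (8) has $a_{m+i-jp}$. To see that the shift is needed, join two 2-cycles by $a_1\to c_0\to b_0$ and start with a single zero at $a_0$. Then $x_{b_0}(t)=1$ at every even time, whereas the unshifted formula gives $0$.
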